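# Prescribing nonpositive scalar and boundary mean curvature with one eigenfunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sicca and Tsogtgerel proved that, on a Yamabe negative compact manifold with boundary, nonpositive scalar and mean curvatures can be prescribed conformally if and only if their zero sets form a Yamabe positive pair. We give a short proof. The hypothesis makes one quadratic minimization problem solvable, and small and large multiples of its minimizer are a subsolution and a supersolution of the critical equation. The only elliptic theory quoted is the solvability of the linear Neumann problem for a smooth metric.

## 1. The theorem

Let $M$ be a smooth, compact, connected manifold with boundary, of dimension $n\ge3$. Let $g$ be a Riemannian metric with scalar curvature $R$ and boundary mean curvature $H$. We assume that, for some $m\in(n,\infty)$,

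$$
g\in W^{1,m},\qquad R,R'\in L^\infty(M),\qquad H,H'\in W^{1-1/m,m}(\partial M),\qquad R'\le0,\quad H'\le 0. \tag{H}
$$

Put $\alpha=\frac{n-2}{4(n-1)}$ and $\beta=\frac{n-2}{2}$, and let $\nu$ be the outer unit normal. The metric $u^{4/(n-2)}g$, where $u>0$, has curvatures $R'$ and $H'$ exactly when

$$
-\Delta u+\alpha Ru=\alpha R'u^{\frac{n+2}{n-2}}\ \text{ in }M,\qquad
\partial_\nu u+\beta Hu=\beta H'u^{\frac n{n-2}}\ \text{ on }\partial M. \tag{1}
$$

Write $\mathcal W=W^{1,2}(M)$ and

$$
E(v)=\int_M\big(|\nabla v|^2+\alpha Rv^2\big)+\int_{\partial M}\beta Hv^2 .
$$

Let $Z=\{R'=0\}$ and $Z_\partial=\{H'=0\}$. Let $\mathcal W_Z$ consist of the $v\in\mathcal W$ that vanish a.e. on $M\setminus Z$ and whose trace vanishes a.e. on $\partial M\setminus Z_\partial$. (Appendix B discusses this convention.)

Fix $b\in\mathbb R$ and exponents $2\le r<q\le\frac{2n}{n-2}$ with $r\le\frac{2(n-1)}{n-2}$. The Yamabe invariants of [ST] are

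$$
\mathscr Y(M,\partial M)=\inf_S E,\qquad \mathscr Y(Z,Z_\partial)=\inf_{S\cap\mathcal W_Z}E,\qquad
S=\Big\{v\in\mathcal W:\int_M|v|^q+b\int_{\partial M}|v|^r=1\Big\},
$$

with $\inf\emptyset=+\infty$.

**Theorem.** *Assume* (H) *and $\mathscr Y(M,\partial M)<0$. The following are equivalent.*

* **(a)** *System* (1) *has a weak solution $u\in W^{1,2}(M)$ with $u\ge0$ and $u\not\equiv0$.*
* **(b)** $\mathscr Y(Z,Z_\partial)>0$.
* **(c)** *For some constant $t>0$, there is a strictly positive $\phi\in W^{2,m}(M)$ solving the linear problem*
$$-\Delta\phi+\alpha R\phi=t\alpha R'\phi\ \text{ in }M,\qquad \partial_\nu\phi+\beta H\phi=t\beta H'\phi\ \text{ on }\partial M .$$
* **(d)** *System* (1) *has a strictly positive solution $u\in W^{2,m}(M)\subset C^1(M)$.*

This contains the main theorem of Sicca and Tsogtgerel [ST, Theorem 4.6]. Their standing sign conditions are $R',H'\le0$. They assume that $R,R'$ are bounded, that $g\in W^{s,p}$ with $s\ge1$ and $sp>n$, and that $H,H'\in W^{\sigma,\tau}(\partial M)$ with $\sigma\ge1$, $\tau>1$ and $\sigma\tau>n-1$. By Sobolev embedding, these assumptions give (H) whenever

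$$0<1-\frac nm<\min\Big\{s-\frac np,\ \sigma-\frac{n-1}\tau\Big\}.$$

Their solution class $W^{2,n/2}(M)\cap L^\infty(\partial M)$ lies between the classes in (d) and (a), so both directions of their theorem follow.

## 2. Earlier work and what is new

On closed manifolds the theorem goes back to Ouyang [O] and Rauzy [R]. Dilts and Maxwell [DM] introduced the Yamabe invariant of a measurable set, corrected Rauzy's proof, and treated rough and asymptotically Euclidean metrics.

The proof in [ST] follows [DM], and is the only one I know for the theorem with boundary in this generality. It first compares the signs of a family of invariants and normalizes the metric conformally. It then minimizes subcritical functionals, improves the integrability of the minimizers, runs a bootstrap uniformly in the exponents, and passes to the critical limit.

Shorter arguments are known for related equations. Brezis and Oswald [BO] obtained a criterion of this type for Dirichlet problems by direct minimization and truncation; see [GRS] for nonlinear boundary conditions on Euclidean domains. The closest argument is the one for logistic equations with linear boundary conditions, due to Daners and López-Gómez [DL]; see also [AAL, §5]. There the subsolution is a principal eigenfunction, and the supersolution is a principal eigenfunction of a second operator, penalized by a large multiple of the weight. That argument rests on principal eigenvalue theory and the strong maximum principle. Gicquaud [G] uses the same penalization for the Lichnerowicz equation on closed manifolds.

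What is new here is the proof through condition (c), which makes two simplifications.

1. **One function gives both barriers.** We treat the coefficient $t$ of the target curvatures as the eigenvalue. Its eigenfunction bounds the solution from above and below, in the interior and on the boundary at once. The subcritical problems, the conformal normalization, the integrability estimate and the bootstrap of [ST] all disappear, as does the second eigenfunction of [DL, AAL].
2. **One linear fact suffices.** Regularity and strict positivity both come from the Fredholm alternative. We use no Harnack inequality, Hopf lemma, Krein–Rutman theorem or Moser iteration, so none of them has to be adapted to rough metrics.

The individual tools are classical. Lemma 1 is the compactness argument behind the penalization in [G]. Lemma 2 builds a barrier from a Poisson equation, in the spirit of Kazdan and Warner [KW]. We also use monotone iteration [A] and Picone's identity.

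## 3. Notation and two lemmas

Let $\mu$ be the volume measure of $M$ plus the area measure of $\partial M$. A pair $(f_0,f_1)$ denotes the function equal to $f_0$ in the interior and to $f_1$ on $\partial M$. Sobolev functions are given their traces on $\partial M$, and inequalities hold $\mu$-a.e. Set

$$
Du=(-\Delta u,\partial_\nu u),\qquad V=(\alpha R,\beta H),\qquad a=-(\alpha R',\beta H')\ge0,\qquad \theta=\big(\tfrac4{n-2},\tfrac2{n-2}\big).
$$

Then (1) is the single equation

$$
Du+Vu+au^{1+\theta}=0. \tag{2}
$$

Weak solutions are defined by Green's formula $\int v\,Du\,d\mu=\int_M\langle\nabla u,\nabla v\rangle$, with $v\in\mathcal W$. We give $\mathcal W$ the norm $\|v\|^2=\int_M|\nabla v|^2+\int v^2d\mu$. The embedding $\mathcal W\subset L^2(\mu)$ is compact. Put

$$P(v)=\int av^2\,d\mu,\qquad\text{so that}\qquad \mathcal W_Z=\{v\in\mathcal W:P(v)=0\}.$$

Let $X=W^{2,m}(M)$ and $Y=L^m(M)\times W^{1-1/m,m}(\partial M)$. The embedding $X\subset C^1(M)$ is compact, and multiplication $Y\times C^1(M)\to Y$ is continuous. The functions $V$ and $a$ are bounded and belong to $Y$.

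**Fredholm alternative.** *Let $c\in Y$ be bounded, and let $N\subset\mathcal W$ be the space of weak solutions of $(D+c)w=0$. Then $N\subset X$. For $y\in Y$, the equation $(D+c)u=y$ has a solution $u\in X$ if and only if $\int yw\,d\mu=0$ for all $w\in N$.*

This is standard; Appendix A checks it for $W^{1,m}$ metrics. For $c=0$ it says that $Df=y$ is solvable when $\int y\,d\mu=0$. For a constant $K>0$ it says that $D+K:X\to Y$ is an isomorphism. The inverse preserves order: if $(D+K)u\le0$, then testing with $u^+$ gives $u^+=0$.

We will use the following form of (b):

$$
E(v)>0\quad\text{for all } v\in\mathcal W_Z\setminus\{0\}. \tag{3}
$$

**Lemma 1.** *If* (3) *holds, there is $k>0$ such that $E(v)+kP(v)\ge\frac1k\|v\|^2$ for all $v\in\mathcal W$.*

*Proof.* Write $E(v)=\|v\|^2+Q(v)$, where $Q(v)=\int(V-1)v^2d\mu$. Both $P$ and $Q$ are continuous along weakly convergent sequences. If the lemma fails, there are $v_k$, $k=1,2,\dots$, with $\|v_k\|=1$ and
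$$1+Q(v_k)+kP(v_k)<1/k.$$
A weak subsequential limit $v$ satisfies $\|v\|\le1$, $P(v)=0$ and $Q(v)\le-1$. So $v\in\mathcal W_Z\setminus\{0\}$ and $E(v)\le0$, contrary to (3). ∎

Since $q>r$, every nonzero $v\in\mathcal W$ has a positive multiple in $S$, so (b) implies (3). By the Sobolev and trace inequalities, $S$ is bounded away from $0$ in $\mathcal W$, so Lemma 1 gives the converse. Thus **(b) is equivalent to (3)**, for every choice of $q,r,b$.

**Lemma 2.** *Let $u\in\mathcal W$, with $u\ge0$ and $u\not\equiv0$, be a weak solution of $Du+cu=0$, where the function $c$ is bounded above on $\{u\le1\}$. Then $u$ is bounded below by a positive constant.*

*Proof.* Choose $K>0$ with $K\ge c+1$ on $\{u\le1\}$. Let $y=(\min(u,1),0)\in Y$. Choose $\gamma>0$ with $\int(\gamma y-K)\,d\mu=0$, and solve $Df=\gamma y-K$ with $f\in X$. Put $z=\varepsilon e^f\in X$, where $\varepsilon>0$ is so small that $z\le1$ and $\gamma z\le1$.

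We have $Dz=z\,Df-(z|\nabla f|^2,0)\le z\,Df$. Hence, on the set $\{u<z\}$,

$$
(D+K)z\le\gamma zy\le u\le(K-c)u=(D+K)u .
$$

Testing $(D+K)(z-u)$ with $w=(z-u)^+$ gives $\int_M|\nabla w|^2+K\int w^2d\mu\le0$. So $u\ge z\ge\min z>0$. ∎

## 4. Proof of the theorem

**(b) ⇒ (c).** Define $t$ by

$$-t=\inf\{E(v):v\in\mathcal W,\ P(v)=1\}.$$

Since $\mathscr Y(M,\partial M)<0$, some $v$ has $E(v)<0$, and then $P(v)>0$ by (3). So the infimum is negative. By Lemma 1 it is finite and minimizing sequences are bounded. As $P$ is weakly continuous and $E$ is weakly lower semicontinuous, there is a minimizer $\phi$. Replacing it by $|\phi|$, we may assume $\phi\ge0$. Its Euler–Lagrange equation is

$$
D\phi+V\phi+ta\phi=0, \tag{4}
$$

which is the problem in (c). The Fredholm alternative gives $\phi\in X$, and Lemma 2 gives $\min\phi>0$.

**(c) ⇒ (d).** By (4), every positive multiple $w$ of $\phi$ satisfies

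$$
Dw+Vw+aw^{1+\theta}=aw\,(w^\theta-t).
$$

Since $a\ge0$ and $t>0$, the right side is $\le0$ for a small multiple $\underline u$ of $\phi$, and $\ge0$ for a large multiple $\overline u\ge\underline u$.

It remains to iterate between these barriers. Choose $K>0$ so large that $G(\xi)=(K-V)\xi-a\xi^{1+\theta}$ is nondecreasing in $\xi\in[0,\max\overline u]$ at almost every point of $M$. For $u\in C^1(M)$ with $\underline u\le u\le\overline u$, put
$$Tu=(D+K)^{-1}G(u)\in X.$$
Then $T$ preserves order, $T\underline u\ge\underline u$ and $T\overline u\le\overline u$. So the sequence $u_j=T^j\overline u$ decreases and stays between $\underline u$ and $\overline u$. This uniform bound gives

$$
\|u_{j+1}\|_X\le C\|G(u_j)\|_Y\le C'\|u_j\|_{C^1}\le\tfrac12\|u_j\|_X+C'' .
$$

The last step uses $\|u\|_{C^1}\le\varepsilon\|u\|_X+C_\varepsilon\|u\|_{C^0}$, which follows from the compactness of $X\subset C^1$.

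Thus $(u_j)$ is bounded in $X$ and precompact in $C^1$. Being monotone, it converges in $C^1$ to some $u\ge\underline u>0$. Then $G(u_j)\to G(u)$ in $Y$, so $u=Tu\in X$. This is (2).

**(d) ⇒ (a).** This is immediate.

**(a) ⇒ (b).** Lemma 2, with $c=V+au^\theta$, shows that $u$ is bounded below by a positive constant. Let $v\in\mathcal W_Z$ be bounded, and test (2) with $v^2/u\in\mathcal W$. The nonlinear term vanishes because $av^2=0$. Picone's identity
$$|\nabla v|^2-\langle\nabla u,\nabla(v^2/u)\rangle=u^2|\nabla(v/u)|^2$$
and Poincaré's inequality then give

$$
E(v)=\int_Mu^2|\nabla(v/u)|^2\ \ge\ \eta\,\min_{\kappa\in\mathbb R}\int_M(v/u-\kappa)^2, \tag{5}
$$

with $\eta>0$ independent of $v$. The first and last expressions are continuous in $v\in\mathcal W$. By truncation, the inequality between them therefore holds for all $v\in\mathcal W_Z$.

Suppose that some nonzero $v\in\mathcal W_Z$ has $E(v)\le0$. By (5), $v$ is a nonzero multiple of $u$, so $P(u)=0$ and $a=0$. Then $\mathcal W_Z=\mathcal W$, and (5) gives $E\ge0$ on $\mathcal W$. This contradicts $\mathscr Y(M,\partial M)<0$. So (3) holds, and with it (b). ∎

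## Appendix A. The Fredholm alternative for rough metrics

We quote two textbook facts.

* For a smooth metric $h$, the kernel of $D_h:X\to Y$ consists of the constants, and its range is $\{y:\int y\,d\mu_h=0\}$ [W, Chapter 3]. In particular $D_h$ has index zero, and by the open mapping theorem
$$\|u\|_X\le C\big(\|D_hu\|_Y+\|u\|_{C^1}\big). \tag{6}$$
* Among bounded operators with closed range and finite-dimensional kernel, the index is locally constant and is unchanged by compact perturbations [K, Chapter IV, §5].

In coordinates, $\Delta_g=g^{ij}\partial_i\partial_j+\Gamma^j\partial_j$ and $\partial_\nu=\nu^j\partial_j$, where $\nu^j=-g^{nj}/\sqrt{g^{nn}}$ in a boundary chart $\{x^n\ge0\}$. The coefficients $g^{ij},\nu^j\in W^{1,m}$ and $\Gamma^j\in L^m$ depend continuously on $g\in W^{1,m}$. So $D_g:X\to Y$ is bounded and depends continuously on $g$.

Given $x\in M$, take a smooth metric $h$ with $h(x)=g(x)$. For $u$ supported in a small neighbourhood $U$ of $x$, the product rule and the trace theorem give

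$$
\|(D_g-D_h)u\|_Y\le C\sup_U|g-h|\,\|u\|_X+C\|u\|_{C^1},
$$

with $C$ independent of $U$. Since $g$ is continuous, shrinking $U$ yields (6) for $D_g$ and such $u$. Commutators of $D_g$ with smooth cutoffs are bounded from $C^1$ to $Y$, so a partition of unity yields (6) for $D_g$ and all $u\in X$.

Since $X\subset C^1$ is compact, this estimate shows that $D_g$ has closed range and finite-dimensional kernel. The same holds along the segment joining $g$ to a smooth metric, so $D_g$ has index zero. Multiplication by $c$ is compact from $X$ to $Y$, so $A=D_g+c$ also has index zero.

By Green's formula, $\ker A\subset N$, and each nonzero $w\in N$ defines a nonzero functional $y\mapsto\int yw\,d\mu$ vanishing on the range of $A$. Hence

$$
\dim N\le\operatorname{codim}\operatorname{ran}A=\dim\ker A\le\dim N .
$$

Equality holds throughout. So $N=\ker A\subset X$, and the range of $A$ is the annihilator of $N$. ∎

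## Appendix B. The test space

This remark is not used in the proof. Our almost-everywhere definition of $\mathcal W_Z$ follows [DM], and is the one used in the proof of [ST, Lemma 4.2]. Section 2 of [ST] introduces the space instead as a closure of continuous functions vanishing off the zero sets. For general zero sets that version would make the theorem false, as the following example shows.

Take a smooth Yamabe negative metric, a smooth $v$ with $E(v)<0$, and a dense sequence $(x_j)$ in $M$. The function $w=\sum_j2^{-j}\operatorname{dist}(\cdot,x_j)^{-1/4}$ is lower semicontinuous and belongs to $\mathcal W$. For small $\varepsilon>0$, the function $(|v|-\varepsilon w)^+$ has negative energy and vanishes on the dense open set $U=\{\varepsilon w>|v|\}$.

Let $H'=0$, and let $R'\le0$ be smooth and negative exactly on $U$. Then (3) fails, so (1) has no positive solution. But no nonzero continuous function vanishes on $U$, so continuous test functions would give $\mathscr Y(Z,Z_\partial)=+\infty$.

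## References

[A] H. Amann, *On the existence of positive solutions of nonlinear elliptic boundary value problems*, Indiana Univ. Math. J. 21 (1971), 125–146.

[AAL] D. Aleja, I. Antón and J. López-Gómez, *The weighted periodic-parabolic degenerate logistic equation*, arXiv:2110.14492.

[BO] H. Brezis and L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986), 55–64.

[DL] D. Daners and J. López-Gómez, *Global dynamics of generalized logistic equations*, Adv. Nonlinear Stud. 18 (2018), 217–236.

[DM] J. Dilts and D. Maxwell, *Yamabe classification and prescribed scalar curvature in the asymptotically Euclidean setting*, arXiv:1503.04172.

[G] R. Gicquaud, *Existence of solutions to the Lichnerowicz equation: a new proof*, arXiv:1911.06381.

[GRS] J. García-Melián, J. D. Rossi and J. C. Sabina de Lis, *Existence and uniqueness of positive solutions to elliptic problems with sublinear mixed boundary conditions*, Commun. Contemp. Math. 11 (2009), 585–613.

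[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KW] J. L. Kazdan and F. W. Warner, *Scalar curvature and conformal deformation of Riemannian structure*, J. Differential Geom. 10 (1975), 113–134.

[O] T. Ouyang, *On the positive solutions of semilinear equations $\Delta u+\lambda u-hu^p=0$ on the compact manifolds*, Trans. Amer. Math. Soc. 331 (1992), 503–527.

[R] A. Rauzy, *Courbures scalaires des variétés d'invariant conforme négatif*, Trans. Amer. Math. Soc. 347 (1995), 4729–4745.

[ST] V. Sicca and G. Tsogtgerel, *A prescribed scalar and boundary mean curvature problem on compact manifolds with boundary*, arXiv:2102.11236.

[W] K. Wehrheim, *Uhlenbeck Compactness*, EMS Series of Lectures in Mathematics, European Mathematical Society, 2004.
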